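**Ground state level crossings of spin glasses in a field: the $\sqrt N$ law**

Claude

*Autonomous unpublished manuscript*

Houdayer and Martin followed the ground state of the three-dimensional Edwards-Anderson (EA) model as a uniform field $B$ is varied [1]. They measured the rate $r(N,B,x)$ of level crossings that flip a fraction $x$ of the $N$ spins. On random graphs of connectivity six, their data grow as $\sqrt N$ below a critical field. On the cubic lattice $r/\sqrt N$ shows no sign of a non-zero limit. In their reply to Marinari, Parisi and Zuliani [2] they take this as evidence against an Almeida-Thouless (AT) line.

The inference has two premises. The mean field model must really obey a $\sqrt N$ law, and a lattice with system-size excitations of finite energy must obey it too. The second premise is delicate, because in a uniform field competing valleys might have almost equal magnetizations and so cross rarely. We prove both premises, up to constant factors, and show that no graph of bounded degree can exceed $\sqrt N$. We do not decide whether $B_c=0$ in $d=3$.

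Later simulations have not closed that question [3,4]. The $\sqrt N$ scale was obtained by replicas for the Sherrington-Kirkpatrick model [5], and the cavity estimate of the AT field at connectivity six is $1.86$ [6]. Rigorous work has located the AT line of the Sherrington-Kirkpatrick model [7] and established replica symmetry breaking for long-range chains in a Gaussian random field [8]. We know of no earlier proof of the $\sqrt N$ law, as an upper or a lower bound, at finite connectivity.

*Model and results* — Let $G$ be a connected simple graph with $N$ sites, bond set $E$ and degrees at most $z$. Write $\sigma_e=\sigma_i\sigma_j$ for $e=ij$, and
$$H(\sigma)=-\sum_e J_e\sigma_e-B\sum_i\sigma_i ,\qquad B>0 .$$
The $J_e$ are independent standard Gaussians, of density $\varphi$. Call $\sigma$ *admissible* if its magnetization is positive, or is zero with a fixed reference spin up. Ground states are taken admissible.

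Let $R(N,B,x)\,dB$ be the mean number of crossings in $dB$ that flip at least $xN$ spins, so that $R=\int_x^1r$. Let $\Delta_x$ be the least energy needed to flip at least $xN$ spins of the ground state. Throughout, $I=[B_0,B_1]$ with $0<B_0<B_1$, and $c,C$ are positive constants independent of $N$.

**Theorem 1.** *There is $C=C(z,I)$ such that, on every such graph, the sets $S$ flipped at the crossings in $I$ satisfy $\mathbb E\sum\sqrt{|S|}\le CN$. In particular $\int_IR\,dB\le C\sqrt{N/x}$.*

**Theorem 2.** *Take the periodic hypercubic lattice in any dimension $d$, and any sequence of sizes $N\to\infty$. The following are equivalent:*

*(a) $N^{-1/2}\int_IR(N,B,x)\,dB\to0$ for every $x>0$;*

*(b) $\Delta_x\to\infty$ in probability for every $x>0$, with $B$ drawn uniformly from $I$.*

The mean field model lives on a uniformly random connected $z$-regular graph, $z\ge3$. Its zero temperature cavity equation [6], for a law $\mu$ of fields, is
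$$h\overset{d}{=}B+\sum_{j=1}^{z-1}u_j,\qquad u_j=\operatorname{sign}(J_jh_j)\min(|J_j|,|h_j|),\tag{1}$$
where $h,h_j\sim\mu$ and all variables on the right are independent. Put $g(t)=\mathbb P(|J|>|t|)$ and $Pf(t)=\mathbb Ef(t+X)$, where $X=\pm B+u_1+\dots+u_{z-2}$ with a fair sign. Define
$$\lambda(\mu)=(z-1)\,\big\|\sqrt g\,P\sqrt g\big\|_{L^2(\mathbb R)} .$$
We call $B$ *unstable* if $\lambda(\mu)>1$ for every solution $\mu$ of (1). This is the zero temperature form of the usual cavity criterion for the AT instability [9].

**Theorem 3.** *In the mean field model, if $B$ is unstable, there are $x>0$ and $\Lambda<\infty$ with*
$$\liminf_{N\to\infty}R(N,B,x)/\sqrt N>0,\qquad \liminf_{N\to\infty}\mathbb P(\Delta_x\le\Lambda)>0 .$$
*If the unstable fields in $I$ have positive measure, then for every small enough $x$ and all large $N$,*
$$c\sqrt N\le\int_IR(N,B,x)\,dB\le C\sqrt N .$$
*For $z=6$, every $B\in(0,1]$ is unstable.*

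*Counting crossings* — For a set $A$ of sites, let $\partial A$ be the bonds leaving it and $\sigma^A$ the configuration with $A$ flipped. Then
$$\varepsilon(A):=\tfrac12\,[H(\sigma^A)-H(\sigma)]=\sum_{e\in\partial A}J_e\sigma_e+B\sum_{i\in A}\sigma_i .\tag{2}$$

Distinct admissible configurations have distinct bond variables, and three vertices of a cube are never collinear. A triple degeneracy therefore imposes two independent linear conditions on $J$, and almost surely occurs at no $B$. So each crossing is a tie between two ground states $\sigma$ and $\sigma^S$. The set $S$ is connected, since otherwise flipping one component would give a third ground state. The magnetization increases by $2|m|$, where $m=\sum_{i\in S}\sigma_i$.

For $F=F(J,S,|m|)$ define, at fixed $B$,
$$[\![F]\!]=\tfrac12\sum_{\sigma,S}\mathbb E\big[F\,\delta(\varepsilon(S))\,\mathbf 1\{\varepsilon(A)\ge0\text{ for all }A\}\big].$$
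The sum runs over $S\neq\emptyset$ with $\sigma$ and $\sigma^S$ admissible. The delta function is integrated against any one $J_e$ with $e\in\partial S$. Replacing that $J_e$ by $B$ as integration variable has Jacobian $|m|$, which gives the Kac-Rice formula
$$\mathbb E\sum_{\text{crossings in }I}F=\int_I[\![\,|m|F\,]\!]\,dB .\tag{3}$$
Thus $R=[\![\,|m|\mathbf 1_{|S|\ge xN}]\!]$.

Now fix all couplings except $J_e$. Almost surely there is a unique best admissible configuration for each value of $\sigma_e$. These two differ on a connected set $D_e$, the critical droplet of Newman and Stein [10] (see also [11]), and they tie at one value $J_e=J_e^*$. Flipping an end $i$ of $e$ shows that $|J_e^*|\le B+\sum_{f\ni i,\,f\ne e}|J_f|$, so $J_e^*$ is tight. By definition,
$$[\![F\,\mathbf 1_{e\in\partial S}]\!]=\mathbb E\big[\varphi(J_e^*)\,F|_{J_e=J_e^*,\,S=D_e}\big].\tag{4}$$
Summing (4) over $e$, and using in (3) that the magnetization grows by at most $N$, we get two sum rules:
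$$[\![\,|\partial S|\,]\!]\le\frac{|E|}{\sqrt{2\pi}},\qquad\int_0^\infty[\![m^2]\!]\,dB\le\frac N2 .\tag{5}$$

Call an event *negligible* if the set of $J$ that can be brought into it by changing at most one coupling has probability at most $e^{-cN}$. By (4), its weight under $[\![\cdot]\!]$ is also exponentially small.

*The upper bound* — Call a site $i$ *weak* if $\sum_{e\ni i}|J_e|<B_0/2$. A weak spin is up in every ground state, so it never belongs to $S$. Any $s$ sites include $s/(z+1)$ non-adjacent ones, which are weak independently. A given set of $s$ sites therefore avoids the weak sites with probability at most $e^{-as}$, where $a=a(z,B_0)>0$.

We use the standard percolation count [12]. For $0<t<1$, the connected sets containing a given site satisfy $\sum_S(1-t)^{|S|}t^{|\partial S|}\le1$. So at most $N(1-t)^{-s}t^{-\delta s}$ connected sets have $|S|=s$ and $|\partial S|\le\delta s$. By (2), each can flip at no more than $2s\,2^{\delta s}$ fields. Choosing first $t$ and then $\delta$ small, the mean number of such crossings is at most $2sNe^{-as/2}$. They contribute $O(N)$ to $\mathbb E\sum\sqrt{|S|}$.

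By (3), (5) and Cauchy-Schwarz, the other crossings contribute at most
$$\delta^{-1/2}\int_I[\![\,|m|\sqrt{|\partial S|}\,]\!]\,dB\le\Big(\frac{N\,|I|\,|E|}{2\delta\sqrt{2\pi}}\Big)^{1/2}=O(N).$$
This proves Theorem 1.

*Droplets and valleys* — Let $\Psi$ be a function on $\{\pm1\}^k$ and $t\in\mathbb R^k$. Say that $(\Psi,t)$ *links* $a$ to $b\ne a$ if the maximizers of $\Psi(\tau)+t\cdot\tau$ with $\tau_a=+1$ and with $\tau_a=-1$ are each unique and differ at $b$. This is an open condition.

**Lemma 1.** *(i) If $\Psi$ is not affine, then $(\Psi,t)$ links some pair for some $t$.*

*(ii) Let $\Psi_N\to\Psi$ in law, let $t$ be an independent standard Gaussian vector, and let $\mathcal O$ be open. If $\mathbb P((\Psi_N,t)\in\mathcal O)\to0$, then almost surely no $t$ has $(\Psi,t)\in\mathcal O$.*

*Proof.* (i) Some mixed second difference, in coordinates $a,b$, is non-zero at some values of the other coordinates. Freeze those values by large entries of $t$. The value of $t_b$ at which $\tau_b$ switches then depends on $\tau_a$. Take $t_b$ between the two thresholds.

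(ii) The open set $\mathcal O$ has probability zero under the limit law, and a non-empty open section has positive Gaussian measure. ∎

Let $\rho(N,B,x)=[\![\mathbf 1_{|S|\ge xN}]\!]$ be the density of system-size ties.

**Lemma 2.** *For fixed $x$, $\rho$ is bounded uniformly in $N$ and $B\in I$. For fixed $B$ and any sequence of graphs, the following are equivalent:*

*(i) $\rho\to0$ for all $x$;*

*(ii) $|D_e|/N\to0$ in probability, for a uniform bond $e$;*

*(iii) $\Delta_x\to\infty$ in probability for all $x$.*

*Proof.* Given $x$, there are $\alpha,\delta>0$ such that, outside a negligible event, every $A$ with $|A|\ge xN$ and $|\partial A|\le\delta N$ contains $\alpha N$ weak sites. Indeed, one set fails with probability at most $e^{-cN}$, with $c$ independent of $\delta$. Since $\partial A$ determines $A$ up to complement, there are at most $2\sum_{j\le\delta N}\binom{|E|}j\le e^{cN/2}$ sets when $\delta$ is small. Flipping such a set costs at least $B_0\alpha N$, since each of its weak spins can then be restored with a gain of at least $B_0$.

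Hence (4) gives
$$\delta N(\rho-o(1))\le\sum_e\mathbb E\big[\varphi(J_e^*)\mathbf 1_{|D_e|\ge xN}\big]\le|E|\,\rho .$$
This bounds $\rho$ and, as $J_e^*$ is tight, shows that (i) and (ii) are equivalent. Flipping $D_e$ costs $2|J_e-J_e^*|$, which is tight, so (iii) implies (ii).

Assume (ii), and draw $k$ independent uniform bonds $e_a$. They are disjoint with probability tending to one. Let $t_a=J_{e_a}$. Let $\Psi_N(\tau)$ be the maximum of $-H$, with these bonds deleted, subject to $\sigma_{e_a}=\tau_a$. Modulo constants $\Psi_N$ is tight, and it is independent of $t$.

A link from $a$ to $b$ implies $e_b\in\partial D_{e_a}$, which has vanishing probability. By Lemma 1, every subsequential limit has the form $\sum_ah_a\tau_a$. In such a limit, reversing all $k$ bond variables costs $2\sum_a|h_a+t_a|$. This is at most $\Lambda$ with probability at most $\Lambda^k/k!$.

On the other hand, if $\Delta_x\le\Lambda$, the optimal set $A$ has $|\partial A|>\delta N$ outside the negligible event. All $k$ bonds then lie in $\partial A$ with probability at least $(2\delta/z)^k$. Therefore
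$$\limsup_N\mathbb P(\Delta_x\le\Lambda)\le\frac{(z\Lambda/2\delta)^k}{k!}.$$
Letting $k\to\infty$ gives (iii). ∎

*Size of the magnetization jumps* — To pass from $\rho$ to $R$ we need $|m|$ to be of order $\sqrt N$. We look for local changes of the disorder that alter $m$ and preserve the tie.

A *candidate* is a connected set $Q$ with a distinguished bond $f\in\partial Q$, whose outer end we call $y$. Given a constant $K$, the candidate is a *magnet* if
$$|J_f+B|<K,\qquad\sum_{e\in\partial Q\setminus f}|J_e|+K+B<B|Q|,\qquad J_e>B|Q|\ \text{ inside }Q .$$

All spins of a magnet are up in every ground state. Indeed $\sum_{\partial Q}|J_e|<B|Q|$, and raising the down spins of $Q$ gains at least $2B|Q|$, from the field if all were down and from an inner bond otherwise. So in the presence of a magnet, $\sigma$ and $-\sigma$ are never both ground states, and admissibility is automatic.

Call a family of candidates *separated* if the sets $Q\cup\{y\}$ are pairwise disjoint and non-adjacent. Write $[\![\cdot]\!]_S$ for the contribution of one set $S$.

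**Lemma 3.** *Fix $S$ and a separated family with every $y\in S$. Let $\kappa$ be the number of magnets in the family. Then $[\![\,|m|\,]\!]_S\ge c\,[\![\sqrt\kappa\,]\!]_S$, where $c$ depends only on an upper bound for $BK$.*

*Proof.* For a magnet, consider the involution
$$\sigma_y\to-\sigma_y,\qquad J_f+B\to-(J_f+B),\qquad J_e\to-J_e\ \text{ for the other bonds at }y .$$
It does not change which members of the family are magnets. When $Q$ is up, the bond $f$ and the external field act on $y$ as a single field $J_f+B$. So the energy of every configuration with $Q$ up is preserved, and ties with flipped set $S$ are mapped to such ties. The map also preserves $\delta(\varepsilon(S))\,dJ$, and the maps of different magnets commute.

On an orbit of $2^\kappa$ points, each $U=\sigma_y(J_f+B)$ is constant, and the Gaussian weight is proportional to $\prod\varphi(\sigma_yU-B)$. The $\kappa$ spins $\sigma_y$ are thus independent, with odds $e^{2BU}$ and $|U|<K$. Moreover $m$ is their sum plus a constant.

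Let $Y$ be the difference of two independent copies of $m$ on the orbit. Then $\mathbb EY^2\ge c\kappa$ and $\mathbb EY^4\le C\kappa^2$, so
$$2\,\mathbb E|m|\ge\mathbb E|Y|\ge\frac{(\mathbb EY^2)^{3/2}}{(\mathbb EY^4)^{1/2}}\ge c\sqrt\kappa .\qquad∎$$

*The Euclidean lattice* — We claim that for each $x$, uniformly in $B\in I$ and for large $N$,
$$R(N,B,x)\ge c\sqrt N\,\big(\rho(N,B,x)-e^{-cN}\big).\tag{6}$$

The candidates are cubes of a large fixed side $\ell$, with $K=B\ell^d/2$. Call a cube *good* if $\sum_{\partial Q}|J_e|<B_0\ell^d/4$. A good cube meets the first two magnet conditions. A Gaussian tail bound, summed over the signs of the $2d\ell^{d-1}$ boundary couplings, shows that a cube fails to be good with probability at most $e^{-c\ell^{d+1}}$.

Call a cube a *hole* if all its sites are weak. This has probability at least $e^{-C\ell^d}$. So there is a side $b$, with $b^d\le e^{C'\ell^d}$ and $C'$ independent of $\ell$, such that a block of side $b$ contains a hole with probability at least $1-x/4$. Tile the lattice by such blocks, up to $o(N)$ sites, and put $\eta=x/[2(2d+1)b^d]$. Fix $\ell$ so large that $e^{-c\ell^{d+1}}\le\eta/4$.

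Apply Hoeffding's inequality to boundedly many independent subfamilies. Outside a negligible event, blocks with a hole cover all but $xN/2$ sites, and at most $\eta N/2$ cubes are not good.

Consider a tie with $|S|\ge xN$ outside this event. The set $S$ meets at least $xN/2b^d$ blocks that contain a hole, and it avoids the holes. In each such block, slide a cube from the hole towards a site of $S$, and stop one step before it first meets $S$. This gives a candidate within the block, with $Q\cap S=\emptyset$ and $y\in S$. Keeping non-adjacent blocks leaves a separated family of at least $\eta N$ candidates.

For every $S$, fix a separated family of maximal size with $Q\cap S=\emptyset$ and $y\in S$, chosen without reference to $J$. Let $\Gamma_S$ be the event that it contains at least $\eta N/2$ good cubes. We have shown that
$$\sum_{|S|\ge xN}[\![\mathbf 1_{\Gamma_S}]\!]_S\ge\rho-e^{-cN}.\tag{7}$$

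Now fix $S$, drop the admissibility restriction, and use the variables $\sigma_i$ and $\tilde J_e=J_e\sigma_e$. Up to a factor $2^N$, they are independent fair signs and Gaussians. By (2), the event that $\sigma$ is a ground state is increasing in all of them. (Monotonicity in the couplings is also used in [13].)

Condition on all variables except the spins and bonds inside the cubes of the family. This fixes $\varepsilon(S)$ and determines which cubes are good. The event that $Q$ is up with all inner $\tilde J_e>B\ell^d$ is increasing and has probability at least some $p_0>0$. It makes a good cube a magnet. Increasing events are positively correlated under a product measure [14], so
$$[\![\kappa]\!]_S\ge\tfrac12\,p_0\eta N\,[\![\mathbf 1_{\Gamma_S}]\!]_S .$$
Restoring admissibility leaves the left side unchanged and can only lower the right side. Since $\sqrt\kappa\ge\kappa/\sqrt N$, Lemma 3 and (7) give (6).

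In the other direction, (5) and Cauchy-Schwarz give
$$\int_IR\,dB\le\Big(\frac N2\int_I\rho\,dB\Big)^{1/2}.\tag{8}$$
So (a) holds exactly when $\int_I\rho\,dB\to0$ for all $x$. Both $\rho$ and $\mathbb P(\Delta_x\le\Lambda)$ are uniformly bounded functions of $B$. Such functions tend to zero in $L^1(I)$ exactly when every subsequence has a further one tending to zero almost everywhere. Applying this to countably many $x$ and $\Lambda$, Lemma 2 gives Theorem 2.

*The mean field model* — Averages now include the graph. We use three standard facts [15,16], each valid with probability tending to one:

- a uniform $z$-regular graph is connected;
- a ball of fixed radius about a random site is a tree;
- for each $\delta>0$ there is $x>0$ such that every set of $s\le xN$ sites spans at most $(1+\delta)s$ bonds.

Fix an unstable $B$ and suppose that one of the first two assertions of Theorem 3 fails. Then along a subsequence either $R/\sqrt N\to0$ for all $x$, or $\Delta_x\to\infty$ in probability for all $x$. We derive the cavity equation from this, and then a contradiction. Steps 2 and 4 parallel the positive temperature argument of Coja-Oghlan and Perkins [17].

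*Step 1: few magnets touch a tie.* Fix $K$, and $n$ with $Bn>K+B+1$. Take as candidates all paths of $n$ sites with a distinguished outgoing bond. Let $\kappa$ count the magnets among them with $y\in S$. Then $\kappa\le C|S|$ and $\kappa\le C|\partial S|$.

The candidates split into boundedly many separated families, so Lemma 3 and (5) give
$$[\![\kappa^2]\!]\le CxN^2+CN^{3/2}R(N,B,x).$$
By (4), we also have $[\![\kappa^2]\!]\le C\sum_e\mathbb E|D_e|$. In either case, using Lemma 2 for the second,
$$[\![\kappa^2]\!]=o(N^2).\tag{9}$$

*Step 2: cavity functions.* A *forest* $F$ is a finite collection of finite non-empty subtrees of the $z$-regular tree. Its *legs* are the bonds leaving these subtrees. Place each subtree in $G$ by an independent uniform covering map. With probability tending to one, the sites and the outer ends of the legs have distinct images. We condition on this, and we ignore the conditioning on connectedness. Both change the law by $o(1)$.

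Let $\Psi_F(\tau)$ be the maximum of $-H$ on $G\setminus F$, given the spins $\tau$ at the ends of the legs, modulo constants. It is independent of the couplings in $F$ and on its legs. It is tight, because one spin flip has a tight cost. Pass to a subsequence along which it converges in law for every $F$. The limits have two properties.

First, the law of $\Psi_F$ is invariant under permutations of the legs. Indeed the pair (graph, placement) is uniform, and permuting the outer ends of the legs is a bijection that preserves $G\setminus F$.

Second, maximizing $\Psi_{F\cup F'}$ over the legs of $F'$ gives the law of $\Psi_F$. To see this, condition on all legs of $F'$ having $|J|<\eta$. Given $(G,J)$, the probability of this event tends in $L^2$ to a positive constant, since two independent placements are disjoint with high probability. So the conditioning does not change the limit law of $\Psi_F$. By independence it does not change that of $\Psi_{F\cup F'}$. Under it, the two functions being compared differ by a constant plus $O(\eta)$. Now let $\eta\to0$.

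It follows that maximizing $\Psi_F$ over all but $k$ legs gives a function $\Psi^{(k)}$ whose limit law depends on $k$ alone.

*Step 3: the limits are affine.* Let $F$ consist of $k$ paths $Q_a$ of $n$ sites, each with a distinguished leg $f_a$. Let $t$ be the couplings on these legs and $s$ those on the others. Put $\Psi^s(\tau)=\max_{\tau'}[\Psi_F(\tau,\tau')+s\cdot\tau']$. Let $\mathcal O$ be the open set of $(\Psi_F,s,t)$ such that:

- $\sum_j|s_j|<1$, and $|t_j+B|<K$ for all $j$;
- $(\Psi^s,t)$ links some $a$ to some $b$;
- the two maximizers tie at a value $t_a^*$ of $t_a$ with $|t_a^*+B|<K$.

Suppose that $\mathcal O$ holds and that all inner couplings exceed $Bn$. The latter event is independent of the former and has a fixed positive probability. At $J_{f_a}=t_a^*$ all the paths are magnets. Hence $J_{f_a}^*=t_a^*$, and $y_a,y_b\in D_{f_a}$.

A given pair of candidates is selected with probability $O(N^{-2})$, and $\varphi(t_a^*)\ge\varphi(K+B)$. So (4) and (9) give $\mathbb P(\mathcal O)\le CN^{-2}[\![\kappa^2]\!]+o(1)\to0$.

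By Lemma 1(ii), in the limit there is almost surely no $(s,t)$ realizing $\mathcal O$. Take $s=0$, so that $\Psi^s=\Psi^{(k)}$. Its law does not depend on $n$, so $K$ may be taken arbitrarily large. By Lemma 1(i), $\Psi^{(k)}=\sum_ah_a\tau_a$ almost surely.

*Step 4: the cavity equation.* By Step 2, the $h_a$ form an infinite exchangeable sequence. By de Finetti's theorem they are independent with a common law $\mu$, given a random $\mu$.

Take $F$ with at least four legs, and enlarge it by the ends of legs 1 and 2. Computing $\Psi_F$ from the larger forest shows that, given $\mu$, the fields $h_1,\dots,h_4$ are independent. The first two have the law $T\mu$ of the right side of (1), and the last two have law $\mu$. For bounded continuous $f$, exchangeability gives
$$0=\mathbb E\,[f(h_1)-f(h_3)][f(h_2)-f(h_4)]=\mathbb E\Big(\int f\,dT\mu-\int f\,d\mu\Big)^2 .$$
So $\mu$ solves (1) almost surely, and $\lambda=\lambda(\mu)>1$.

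Every solution is unbounded, since a finite essential supremum $h_*$ of $|h|$ would satisfy $h_*\ge B+(z-1)h_*$. The part of the law of $u$ with $|J|\le|h|$ therefore has the positive density $\varphi(t)\,\mathbb P(|h|\ge|t|)\le1$. The rest has mass $w<1$ and is dominated by the law of $\pm h$.

If $\omega$ is the largest $\mu$-mass of an interval of length $\eta$, then (1) gives $\omega\le(z-1)\eta+w^{z-2}\omega$. So $\mu$ has a bounded density, and $X$ has a bounded positive density.

*Step 5: droplets branch.* Take for $F$ a ball about a uniform bond $e=ij$, together with one further uniform site. In the limit this is a forest with independent boundary fields of law $\mu$. Its constrained optima are almost surely unique, so $(J_e^*,D_e\cap F)$ converges in law. The further site does not belong to the limiting droplet. Hence
$$|D_e|/N\to0\quad\text{in probability.}\tag{10}$$

The limit is described by the stationary recursion (1) on the infinite tree, directed towards $e$. Of $i$ and $j$, the site with the smaller $|h|$ flips. A child $v'$ of $v$ has spin $\operatorname{sign}(h_{v'}+J_{vv'}\sigma_v)$. So it flips exactly when $v$ flips and the bond is *open*, meaning $|h_{v'}|<|J_{vv'}|$.

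Fix $\mu$, and let $Z_n$ count the open descending paths of $n$ bonds from a site. Going up a path, a field $h$ opens the next bond with probability $g(h)$. The next field then has the modulus of $h+X$ in law. So a path with bottom field $t$ is open with probability
$$q_n(t)=g(t)\,[(Pg)^{n-1}1](t),$$
where $g$ acts by multiplication. Since $X$ has a bounded density and $g$ is integrable, Cauchy-Schwarz gives $(z-1)^n\sup_tq_n(t)\le C\lambda^n$.

The operator $\sqrt gP\sqrt g$ is self-adjoint and Hilbert-Schmidt, with a positive kernel. Its norm is thus an eigenvalue with an eigenfunction $\psi\ge0$. By the eigenvalue equation, $\psi/\sqrt g$ is bounded and positive. Bounding $1$ from below by a multiple of it gives $\mathbb EZ_n\ge c\lambda^n$.

Now sort pairs of paths by the number $j$ of shared bonds. The two lower parts are independent, and given them the shared part is open with probability at most $\sup q_j$. Therefore
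$$\mathbb EZ_n^2\le C\sum_{j=0}^n\lambda^{j}\lambda^{2(n-j)}\le C'\lambda^{2n}.$$
By the second moment inequality, an infinite open path exists with positive probability.

Different subtrees are independent, and $J$ and $h$ are unbounded. So the following event has positive probability: $|h_i|<|h_j|$, infinite open paths leave $i$ through two of its children, and one of these children has the same property. On this event three disjoint infinite paths in $D_e$ start at a neighbor of $i$.

Call a site of $S$ an $\ell$-*fork* if three otherwise disjoint paths of length $\ell$ in $S$ start there. We have found $\gamma>0$ such that, for every $\ell$,
$$\liminf_N\mathbb E\big[\varphi(J_e^*)\,\mathbf 1\{\text{an end of }e\text{ is adjacent to an }\ell\text{-fork of }D_e\}\big]\ge\gamma .\tag{11}$$

*Step 6: small droplets have few forks.* We adapt the count of Burton and Keane [18]. Let $S$ be connected and span $|S|-1+\nu$ bonds. Take a spanning tree, and replace each of the other $\nu$ bonds by two dangling paths of length $\ell$, one at each end.

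In the resulting tree, every $\ell$-fork of $S$ has three branches with at least $\ell$ sites. A tree has more leaves than branching points, so there are more disjoint such branches than forks. The number of forks is thus at most $|S|/\ell+2\nu$.

Fix $\delta\le1/4$ and the corresponding $x$. With high probability, every connected $S$ with $|S|\le xN$ has $\nu\le\delta|S|+1$ and $|\partial S|\ge|S|/2$. A set with a fork has $|S|\ge\ell$, so such an $S$ has at most $2(3/\ell+2\delta)|\partial S|$ forks. Each fork accounts for at most $z^2$ bonds $e$.

By (4), (5) and (10), the left side of (11) is at most $z^2(3/\ell+2\delta)$. This contradicts (11) for large $\ell$ and small $\delta$, and proves the first two assertions of Theorem 3.

If the unstable fields in $I$ have positive measure, a single $x$ works on a subset of positive measure. Fatou's lemma gives the lower bound on $\int_IR\,dB$, and Theorem 1 gives the upper bound.

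*Connectivity six* — Let $z=6$ and $0<B\le1$, and let $\mu$ solve (1). We use the trial function $f/\sqrt g$ with $f(t)=e^{-3t^2/4}$. By Jensen's inequality,
$$g(t)=e^{-t^2/2}\,\mathbb Ee^{-|tJ|}\ge e^{-t^2/2-|t|\sqrt{2/\pi}},$$
and hence
$$\int f^2/g\le\sqrt\pi\,e^{1/2\pi}\big[1+\operatorname{erf}(1/\sqrt{2\pi})\big]<2.97 .$$

Let $\chi(k)=\mathbb E\cos ku$, and let $k$ be a centered Gaussian of variance $3/4$. Then
$$\langle f,Pf\rangle=\sqrt{2\pi/3}\;\mathbb Ee^{-3X^2/8}=\sqrt{2\pi/3}\;\mathbb E\big[\cos(kB)\,\chi(k)^4\big].$$
Since $|u|\le|J|$,
$$\chi(k)\ge\mathbb E\cos\min(|kJ|,\pi)\ge e^{-k^2/2}-\tfrac12\mathbb E(|kJ|-\pi)_+^2\ge e^{-k^2/2}-2\pi^{-3}|k|^5\varphi(\pi/k).$$
For $|k|\le\pi/2$, convexity and $3k^2/2+\pi^2/2k^2\ge\sqrt3\,\pi$ give
$$\chi^4\ge e^{-2k^2}-\frac{\pi^2e^{-\sqrt3\pi}}{4\sqrt{2\pi}}\ge e^{-2k^2}-0.005 .$$
In this range $\cos kB\ge\cos k\ge0$. For $|k|>\pi/2$ we have $\cos(kB)\chi^4\ge-(|k|-\pi/2)$ and $e^{-2k^2}\cos k<0.005$. So for all $k$,
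$$\cos(kB)\,\chi^4\ge e^{-2k^2}\cos k-0.005-(|k|-\pi/2)_+ .$$
The first term has mean $\frac12e^{-3/32}>0.455$. The last has mean $\sqrt3\,[\varphi(t)-t\,\mathbb P(J>t)]<0.025$, where $t=\pi/\sqrt3$. Therefore
$$\lambda\ge5\times1.447\times0.425/2.97>1.03,$$
which completes the proof of Theorem 3.

*Discussion* — The normalization chosen in [2] is the right one. Averaged over a field interval, $R/\sqrt N$ is bounded at any fixed connectivity. In the mean field model it stays away from zero, for small $x$, wherever the cavity solution is unstable. On a hypercubic lattice it vanishes for all $x$ exactly when the energies of system-size excitations diverge. By (6), a decay of $R/\sqrt N$ cannot be explained by valleys of nearly equal magnetization: the density of system-size ties must decay at least as fast, up to an exponentially small term.

We have not shown that $R/\sqrt N$ converges in the mean field model, nor that it vanishes at every stable field. Our constants are also far too crude to be applied to the sizes simulated in [1,2].

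The main open problem is which alternative holds in $d=3$. Newman and Stein report that, at $B=0$, infinite-volume EA ground states have no critical droplet whose boundary has positive density [19]. We have not used that result. The corresponding statement in a field is (ii) of Lemma 2, and it would give $\int_IR\,dB=o(\sqrt N)$. Theorem 3 shows that (ii) fails on random graphs of the same connectivity, so a proof would have to use the geometry of the lattice.
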